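\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PO}{{\rm P}\Omega}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Sharp bounds on the uniform domination number]{Sharp bounds on the uniform domination number of a finite simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform domination number $\gamma_u(G)$ of a non-abelian finite simple group $G$ is the least number of conjugate elements such that every non-identity element generates $G$ with one of them. We determine $\gamma_u(G)$ up to an absolute constant factor for every such group, which answers three questions of Harper. For $A_n$ it has order $\log_p n$, where $p$ is the least prime divisor of $n$, and it is asymptotic to $\log_p n$ for almost all $n$. For $\Sp_{2r}(q)$ with $q$ even and $\Omega_{2r+1}(q)$ with $q$ odd, it is exactly $2r$ when $r\ge5$. In every other case it is at most $26$, and it is at most $3$ for the remaining classical groups of dimension at least $70$.
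\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Generating pairs are plentiful in finite simple groups. A striking illustration is the theorem of Guralnick and Kantor \cite{GK} that a non-abelian finite simple group $G$ has a conjugacy class in which every non-identity element can find a partner with which it generates $G$. In \cite{BH}, Burness and Harper asked how many elements of such a class are really needed.

A subset $S\subseteq G$ is a \emph{total dominating set} if for each $1\ne x\in G$ there is $s\in S$ with $G=\langle x,s\rangle$. The \emph{total domination number} $\gamma_t(G)$ is the least size of such a set, and the \emph{uniform domination number} $\gamma_u(G)$ is the least size of one that lies in a single conjugacy class. Thus $2\le\gamma_t(G)\le\gamma_u(G)$. The following family plays a special role:
\[
\B=\{\Sp_{2r}(q): r\ge2,\ q\text{ even},\ (r,q)\ne(2,2)\}\cup\{\Omega_{2r+1}(q): r\ge3,\ q\text{ odd}\}.
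\]

The main results of \cite{BH} give $\gamma_u(A_n)\le77\log_2n$, and $\gamma_u(G)\le 7r+56$ for a classical group of rank $r$, with $r\le\gamma_u(G)\le7r$ if $G\in\B$. They also give $\gamma_u(G)\le6$ for exceptional groups and $\gamma_u(G)\le4$ for sporadic groups. The sequel \cite{BH2} almost classifies the simple groups with $\gamma_u(G)=2$. It also shows that
\begin{equation}\label{e:low}
\gamma_t(A_n)\ge\log_pn,
\end{equation}
where $p$ is the least prime divisor of $n$. In his survey \cite[Questions 2.16--2.18]{Har}, Harper asks whether $\gamma_u(A_n)=O(\log_pn)$, whether $\gamma_u(G)$ is bounded for the groups of Lie type outside $\B$, and whether $\gamma_u(G)=O(\gamma_t(G))$ for all simple groups. Our first theorem answers all three questions affirmatively.

\begin{theorem}\label{t:1}
For a non-abelian finite simple group $G$, set
\[
\beta(G)=\begin{cases}\log_pn&\text{if $G=A_n$ and $p$ is the least prime divisor of $n$,}\\
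2r&\text{if $G\in\B$ has rank $r$,}\\ 1&\text{otherwise.}\end{cases}
\]
There is an absolute constant $C$ such that $\beta(G)\le\gamma_t(G)\le\gamma_u(G)\le C\beta(G)$.
\end{theorem}

This follows from the three sharper theorems below, together with \eqref{e:low} and the bounds in \cite{BH} for exceptional groups, sporadic groups and the groups in $\B$ with $r\le4$. We begin with the alternating groups, writing $\varphi$ for Euler's function.

\begin{theorem}\label{t:2}
Let $G=A_n$ with $n\ge8$, and let $p$ be the least prime divisor of $n$.
\begin{itemize}
\item[(i)] If $n$ is even, then $\gamma_t(G)=\gamma_u(G)=\lceil\log_2n\rceil$, unless $n+2$ is a power of $2$, in which case $\gamma_u(G)\le\lceil\log_2n\rceil+1$.
\item[(ii)] If $n$ is odd and sufficiently large, then $\gamma_u(G)\le4\log_pn+2$.
\item[(iii)] If $n\to\infty$ with $p$ and $n/\varphi(n)$ bounded, then $\gamma_u(G)=(1+o(1))\log_pn$.
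\end{itemize}
\end{theorem}

\begin{remk}
The integers with $p>K$ or $n/\varphi(n)>K$ have upper density tending to $0$ as $K\to\infty$. So (iii) gives $\gamma_u(A_n)\sim\log_pn$ along a set of integers of density $1$. Part (i) can also be approached through the base size formulae in \cite{dVRD,MS}; we give a short direct proof.
\end{remk}

For the groups in $\B$ we obtain the exact value.

\begin{theorem}\label{t:3}
Let $G\in\B$ have rank $r$. Then $\gamma_t(G)\ge2r$, and if $r\ge5$ then $\gamma_t(G)=\gamma_u(G)=2r$.
\end{theorem}

For all other classical groups, the linear bound can be replaced by a constant.

\begin{theorem}\label{t:4}
Let $G\notin\B$ be a finite simple classical group whose natural module has dimension $n$. Then $\gamma_u(G)\le26$. Moreover, $\gamma_u(G)\le3$ if $n\ge70$.
\end{theorem}

\begin{remk}
We add two comments on the sharpness of these results.
\begin{itemize}
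\item[(a)] The bound $3$ is optimal. Combining it with \cite[Theorem 6(ii)]{BH2}, we obtain the following values for $G\notin\B$ with $n\ge70$:
\[
\begin{array}{ll}\hline
G&\gamma_u(G)\\ \hline
\LL_n^\pm(q),\ n\text{ odd}&2\\
\LL_n^\pm(q),\ n\text{ even};\quad \PSp_n(q),\ 4\mid n;\quad \PO_n^\pm(q),\ 4\nmid n&3\\
\PSp_n(q),\ 4\nmid n;\quad \PO_n^\pm(q),\ 4\mid n&2\text{ or }3\\ \hline
\end{array}
\]
The first row is due to Burness and Harper. We do not decide the last row, and we do not expect $26$ or $70$ to be optimal.
\item[(b)] Our results give $\gamma_u(G)=\beta(G)+O(1)$ for all $G$ other than the alternating groups of odd composite degree. We have not been able to prove or disprove this for those groups.
\end{itemize}
\end{remk}

The proofs build on the probabilistic method of \cite{BH}, which descends from \cite{GK} and \cite{LSh}. For odd degree alternating groups we use $n$-cycles, in place of the elements with three cycles used for the general bound in \cite{BH}. Independent uniform conjugates are too wasteful for Theorems \ref{t:2}(iii) and \ref{t:3}. There we first prescribe some of the maximal overgroups, using an error-correcting code or a base, and only then choose the elements at random. For Theorem \ref{t:4} we combine Burness's fixed point ratio bounds \cite{Bur} with an elementary estimate for stabilisers of non-degenerate subspaces of dimension close to $n/2$. Bases for actions of this last kind were studied earlier by Lee and Liebeck \cite{LL}.

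We follow \cite{KL} for the notation for simple groups and the types of their subgroups. We write $\omega(n)$ for the number of distinct primes dividing $n$, and $(n)_t=n(n-1)\cdots(n-t+1)$. Results in \cite{BH} are numbered as in the arXiv version.

\section{Methods}

Throughout, $G$ is a non-abelian finite simple group, $\mathcal P$ is its set of elements of prime order, and $\M(G,s)$ is the set of maximal subgroups containing $s$. To check that a set is a total dominating set, it suffices to consider the elements $x\in\mathcal P$.

\subsection{Bases}
Let $b(G,G/H)$ be the least number of conjugates of $H$ with trivial intersection.

\begin{lem}[{\cite[Corollary 2.2]{BH}}]\label{l:base}
If $\M(G,s)=\{H\}$, then $\gamma_u(G)\le b(G,G/H)$.
\end{lem}

\subsection{Probabilistic methods}
Let $P(x,s)$ be the probability that $x$ and a random conjugate of $s$ fail to generate $G$. Let $\fpr(x,G/H)=|x^G\cap H|/|x^G|$ be the fixed point ratio, and define $\|H\|_c\ge 0$ by
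\begin{equation}\label{e:norm}
\|H\|_c^c=\sum_{x\in\mathcal P}\fpr(x,G/H)^c=\sum_{x\in\mathcal P\cap H}\fpr(x,G/H)^{c-1}.
\end{equation}

\begin{lem}\label{l:prob}
We have $\gamma_u(G)\le c$ if there is $s\in G$ such that either $\sum_{x\in\mathcal P}P(x,s)^c<1$ or $\sum_{H\in\M(G,s)}\|H\|_c<1$.
\end{lem}

\begin{proof}
As in \cite[Lemma 2.5]{BH}, the first sum bounds the probability that $c$ random conjugates of $s$ do not form a total dominating set, and $P(x,s)\le\sum_{H\in\M(G,s)}\fpr(x,G/H)$. By Minkowski's inequality, the second condition implies the first.
\end{proof}

A similar reduction to one subgroup at a time is used in \cite{BW}.

\section{Alternating groups}

In this section $G=A_n$ acts on a set $X$ of size $n$, and $p$ is the least prime divisor of $n$.

\subsection{Maximal overgroups}\label{ss:altmax}
Suppose that $n$ is odd and composite. A \emph{labelling} is a bijection $\alpha:X\to\Z_n$. It determines the $n$-cycle $s_\alpha$ that adds $1$ to each label. For a divisor $1<b<n$ of $n$, let $\Pi_b(\alpha)$ be the partition of $X$ into the fibres of $\alpha\bmod b$. These are exactly the non-trivial block systems of $s_\alpha$. Hence, if $\langle x,s_\alpha\rangle\ne G$, then either $x$ preserves some $\Pi_b(\alpha)$ or $\langle x,s_\alpha\rangle$ is a proper primitive subgroup of $G$.

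Call a labelling \emph{even} if it differs from a fixed reference labelling by an element of $G$. A uniformly random even labelling gives a uniformly random element of one $G$-class of $n$-cycles.

For $x\in\mathcal P$ we write $\rho$ for its order, $h$ for its number of $\rho$-cycles, $t=\rho h$ for the size of its support, and $d=t-h$. Since $x$ is even, $t\ge3$ and $d\ge\max\{2,t/2\}$. We will use the inequality $(n)_t\ge(n/{\rm e})^t$.

\begin{lem}\label{l:prim}
Let $n$ be sufficiently large and let $\alpha$ be a uniformly random labelling. The probability that $\langle x,s_\alpha\rangle$ is a proper primitive subgroup of $G$ is $0$ if $t<n/2$, and at most $n^{-t/3}$ otherwise.
\end{lem}

\begin{proof}
By \cite[Theorem 3]{J}, such a subgroup lies in an $S_n$-conjugate of $H={\rm P\Gamma L}_\ell(q)$, acting on the $n=(q^\ell-1)/(q-1)$ points of projective space. There are at most $\log_2n$ pairs $(\ell,q)$. We have $|H|\le n^{O(\log n)}$, and each non-identity element of $H$ moves at least $n/2$ points. At most $|C_{S_n}(x)|$ conjugates of $H$ contain $x$, and there are $(n-1)!$ cycles of length $n$. So the probability is at most $n^{O(\log n)}/|x^{S_n}|$. Finally,
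$|x^{S_n}|=(n)_t/(\rho^hh!)\ge(\sqrt n/{\rm e})^t$.
\end{proof}

\begin{lem}\label{l:imp}
Let $m$ divide $n$ and let $\psi:X\to\Z_m$ have all its fibres of size $n/m$. Let $\alpha$ be uniformly random among the labellings with $\alpha\equiv\psi\pmod m$. If $1<b<n$ divides $n$ and $b^*=b/(b,m)$, then $x$ preserves $\Pi_b(\alpha)$ with probability at most $4^t(b^*)^{-2d/3}$.
\end{lem}

\begin{proof}
Call $\alpha(v)\bmod b$ the colour of $v$. In each fibre of $\psi$ exactly $b^*$ colours are possible, and each occurs $n/mb^*$ times. So $u$ given points of a fibre receive prescribed colours with probability at most $(n/mb^*)^u/(n/m)_u\le({\rm e}/b^*)^u$. The fibres are independent, so each colouring of the support of $x$ has probability at most $({\rm e}/b^*)^t$.

Suppose that $x$ preserves $\Pi_b(\alpha)$, and so induces a permutation $\pi$ of the colours. The colour classes in a non-trivial cycle of $\pi$ are made up of exactly $n/b\ge3$ cycles of $x$. Mark one of these cycles for each non-trivial cycle of $\pi$, so that at most $h/3$ cycles are marked. The colours on the marked cycles determine $\pi$. Together with the colour of one prescribed point in each other $\rho$-cycle, they determine the colouring of the support. Hence at most $2^h(b^*)^{h+d/3}$ colourings of the support arise. The result follows since $2^h{\rm e}^t<4^t$.
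\end{proof}

\subsection{Uniform domination number}
The lower bounds in Theorem \ref{t:2} all come from \eqref{e:low}, which is part of \cite[Theorem 3]{BH2}. We prove the upper bounds in turn.

\subsubsection{Even degree}

\begin{proof}[Proof of Theorem \ref{t:2}(i)]
Let $k$ be the odd member of $\{n/2-1,n/2-2\}$. By the proof of \cite[Theorem 3.1]{BH}, an element with cycles of lengths $k$ and $n-k$ lies in a unique maximal subgroup, the stabiliser of a $k$-set. Suppose we can list $n$ vectors in $\{0,1\}^c$, distinct except that $0$ appears twice, such that each coordinate is $1$ in exactly $k$ of them. The coordinates then define $k$-sets whose joint stabiliser in $S_n$ is generated by a transposition, so $\gamma_u(G)\le c$ by Lemma \ref{l:base}.

If $4\mid n$ and $n\le2^c$, take $0$ twice and $n/2-1$ complementary pairs of non-zero vectors. If $4\nmid n$ and $n+4\le2^c$, then $c\ge4$. Take $0$ twice, the unit vectors $e_1,e_2,e_3$ and the vector $e_4+\dots+e_c$. Then add $n/2-3$ of the $2^{c-1}-5$ complementary pairs that avoid these vectors. In this second case $\lceil\log_2(n+4)\rceil=\lceil\log_2n\rceil$ unless $n+2$ is a power of $2$.
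\end{proof}

\subsubsection{Odd degree}

\begin{lem}\label{l:P}
If $n$ is odd, composite and sufficiently large, and $s$ is an $n$-cycle, then $P(x,s)\le p^{-t/4}$ for all $x\in\mathcal P$.
\end{lem}

\begin{proof}
Let $f_b$ be the probability that $x$ preserves $\Pi_b(\alpha)$ for a uniformly random labelling $\alpha$. Restricting to even labellings does not change $f_b$, because we can interchange two labels that are congruent modulo $b$. All asymptotic estimates below are uniform in $x$ and $b$.

First assume $b\le n^{1/3}$. If $t<n^{2/3}$, then $x$ cannot move a part, so it preserves $\Pi_b(\alpha)$ only if each of its cycles lies in a part. Thus
\[
f_b\le b^h(n/b)^t/(n)_t\le b^{-d}(1-n^{-1/3})^{-t}.
\]
Now suppose $t\ge n^{2/3}$. For each of the $b!$ permutations $\pi$ of $\Z_b$, at most $b^{n-d}$ maps $X\to\Z_b$ intertwine $x$ and $\pi$. At least $b^n/(n+1)^b$ maps have equal fibres, since their number is the largest multinomial coefficient. So $f_b\le b^{-d}(n+1)^{2b}$. In both cases $f_b\le b^{-d}{\rm e}^{o(t)}$.

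The sum of $b^{-2}$ over all odd $b\ge p$ is at most $1/(2p-2)\le3/(4p)$. Therefore
\[
\sum_{b\le n^{1/3}}f_b\le\tfrac34\,p^{1-d}\,{\rm e}^{o(t)}\le\tfrac45\,p^{-t/4}
\]
for large $n$, because $d-1\ge t/4$ for $t\le4$ and $d-1\ge3t/10$ for $t\ge5$.

For $b>n^{1/3}$, Lemma \ref{l:imp} with $m=1$ gives $f_b\le4^tb^{-t/3}\le p^{-t/4}(4n^{-1/36})^t$. Since $n$ has $n^{o(1)}$ divisors, these terms contribute $o(p^{-t/4})$. By Lemma \ref{l:prim}, the primitive subgroups also contribute $o(p^{-t/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(ii)]
If $n\ge13$ is prime, then $\gamma_u(G)=2$ by \cite[Theorem 1]{BH}. Otherwise let $s$ be an $n$-cycle and set $c=\lceil4\log_pn\rceil+1$. At most $n^t/2$ permutations have support of size $t$, so Lemma \ref{l:P} gives
\[
\sum_{x\in\mathcal P}P(x,s)^c\le\tfrac12\sum_{t\ge3}p^{-t/4}\le\tfrac12\sum_{t\ge3}3^{-t/4}<1.
\]
Now apply Lemma \ref{l:prob}.
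\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(iii)]
By part (i) we may assume that $n$ is odd. Fix $K\ge 3$ and $0<\varepsilon<1$. Assume that $p\le K$ and $n/\varphi(n)\le K$, and that $n$ is large in terms of $K$ and $\varepsilon$. Put $\lambda=\log_pn$ and $c_1=\lceil(1+\varepsilon)\lambda\rceil$.

By the Gilbert--Varshamov bound, there is $0<\delta<\varepsilon/K$, depending only on $K$ and $\varepsilon$, such that $\{0,\dots,p-1\}^{c_1}$ contains $n$ words, any two of which differ in at least $\delta\lambda$ places. Define $\eta$ by $\eta^\delta=1/(32K)$, and fix an integer $L\ge K$ with $4L^{-1/12}\le\eta/3$. Let $m$ be the product of the prime divisors of $n$ that are at most $L$, and set $B=m^4L$. Note that $m$ and $B$ are bounded in terms of $K$ and $\varepsilon$.

\smallskip
\emph{Step 1: Prescribing the labels modulo $m$.}
Let $W$ consist of $n/m$ of the above words, and identify $X$ with $\Z_m\times W$. Let $c_2$ be the least multiple of $m!$ with $c_2\ge\varepsilon\lambda$, and put $c=c_1+c_2\le4\lambda$. Define maps $\psi_i:X\to\Z_m$ by
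\[
\psi_i(j,w)=\begin{cases}j+w_i&\text{if }1\le i\le c_1,\\ \sigma_i(j)&\text{if }c_1<i\le c,\end{cases}
\]
where the $\sigma_i$ run through all permutations of $\Z_m$ equally often. Every fibre of $\psi_i$ has size $n/m$. We claim that
\begin{equation}\label{e:unit}
\text{if $u\ne v$, then $\psi_i(u)-\psi_i(v)$ is a unit of $\Z_m$ for at least $\delta\lambda$ indices $i$.}
\end{equation}
If $u$ and $v$ have the same first component, this holds because $1,\dots,p-1$ are units. Otherwise the difference is a unit for $c_2\varphi(m)/(m-1)\ge\varepsilon\lambda/K$ of the last $c_2$ indices.

\smallskip
\emph{Step 2: Random lifts.}
Choose independent even labellings $\alpha_i$, uniformly subject to $\alpha_i\equiv\psi_i\pmod m$, and set $s_i=s_{\alpha_i}$. Call a divisor $1<b<n$ of $n$ \emph{tame} if $b\le B$ and $(b,m)>1$. Say that $x\in\mathcal P$ is \emph{wild at $i$} if it preserves $\Pi_b(\alpha_i)$ for some $b$ that is not tame, or if $\langle x,s_i\rangle$ is a proper primitive subgroup.

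If $b$ is not tame, then either $b^*=b>L$, or $b>B$ and $b^*\ge b/m$. Put $\tau=2d/3$, so $\tau\ge\max\{4,t\}/3$ and $\sum_{b>y}b^{-\tau}\le3y^{-\tau/4}$ for integers $y\ge1$. Half of the labellings congruent to $\psi_i$ are even, so there are at least $n!/(2m^n)$ choices for $\alpha_i$. By Lemmas \ref{l:prim} and \ref{l:imp}, the probability that $x$ is wild at $i$ is at most
\[
2\cdot4^t\Big(\sum_{b>L}b^{-\tau}+\sum_{b>B}(b/m)^{-\tau}\Big)+2m^{2t}n^{-t/3}\le12(4L^{-1/12})^t+2(m^2n^{-1/3})^t\le\eta^t.
\]
So the expected number of $x\in\mathcal P$ that are wild at $\delta\lambda$ or more indices is at most
\[
\sum_{t\ge3}n^t2^c\eta^{t\delta\lambda}\le\sum_{t\ge3}(16K\eta^\delta)^{t\lambda}=\sum_{t\ge3}2^{-t\lambda}<1.
\]
Fix the $\alpha_i$ so that there is no such element.

\smallskip
\emph{Step 3: One more conjugate.}
Let $Y$ be the set of $x\in\mathcal P$ with $\langle x,s_i\rangle\ne G$ for all $i$. Take $x\in Y$ and let $I$ be the set of indices at which $x$ is not wild. For each $i\in I$, the element $x$ preserves some $\Pi_{b_i}(\alpha_i)$ with $b_i$ tame. Fewer than $\delta\lambda$ indices lie outside $I$, and $(b_i,m)>1$. So \eqref{e:unit} implies that any two points are separated by one of these partitions.

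It follows that $x$ is determined by $I$, the $b_i$ and the permutations it induces on the parts. Hence $|Y|\le(1+B\cdot B!)^c=n^{O(1)}$. It also follows that $x$ moves some part, so $t\ge n/B$. By Lemma \ref{l:P}, we have $\sum_{x\in Y}P(x,s_1)<1$, so a single conjugate of $s_1$ generates $G$ with every element of $Y$. Thus $\gamma_u(G)\le c+1\le(1+3\varepsilon)\lambda$.
\end{proof}

\section{Classical groups}

Let $G$ be a finite simple classical group over $\F_q$, with natural module $V$ of dimension $n$. For $x\in G$, let $\nu(x)$ be the codimension of a largest eigenspace of a lift of $x$, over the algebraic closure. We write $(\,,)$ for a sesquilinear form and $\kappa$ for a quadratic form.

\subsection{Maximal overgroups}

Suppose that $n\ge12$ is even and $G=\UU_n(q)$ or $\PO_n^+(q)$. We call a subgroup \emph{balanced} if it is the stabiliser of a non-degenerate $k$-space with $k\in\{n/2-2,n/2-1\}$, of minus type in the orthogonal case. The next result collects the known information that we need.

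\begin{prop}\label{p:max}
In each of the following cases, some $s\in G$ has $\M(G,s)$ as described.
\begin{itemize}
\item[(i)] $n$ is even and $G$ is $\LL_n(q)$ with $n\ge6$, $\PSp_n(q)$ with $n\ge8$ and $q$ odd, or $\PO_n^-(q)$ with $n\ge12$: at most $\omega(n)$ field extension subgroups.
\item[(ii)] $n\ge70$ is even and $G$ is $\UU_n(q)$, or $\PO_n^+(q)$ with $4\nmid n$: one balanced subgroup.
\item[(iii)] $G=\PO_n^+(q)$ with $n\ge12$ and $4\mid n$: one balanced subgroup and two field extension subgroups.
\item[(iv)] $G=\Omega_{2r+1}(q)\in\B$ with $r\ge5$: the stabiliser of a non-singular $1$-space whose orthogonal complement has minus type.
\item[(v)] $G=\Sp_{2r}(q)\in\B$ with $r\ge5$: one subgroup $O_{2r}^-(q)$, and one subgroup $\Sp_{2r/k}(q^k).k$ for each prime $k$ dividing $r$.
\end{itemize}
\end{prop}

\begin{proof}
In (i), let $s$ be a Singer cycle. By \cite{Ber}, each maximal overgroup is the normaliser of a field $E\subseteq{\rm End}(V)$ of prime degree $k\mid n$ over $\F_q$. Then $s^k$ centralises $E$. Moreover, $s^k$ is irreducible, by Zsigmondy's theorem or by inspection if $(n,q)=(6,2)$. So $E$ is the unique subfield of degree $k$ in $\F_q[s^k]\cong\F_{q^n}$.

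For (ii) and (iv), see \cite[Table II and Proposition 4.1]{GK} and the proofs of \cite[Propositions 6.6 and 6.8]{BH}. Part (iii) is \cite[Proposition 5.14]{BGK}, and (v) is \cite[Lemma 6.11(i)]{BH}.
\end{proof}

\subsection{Fixed point ratios}

\subsubsection{Field extension subgroups}
Let $H$ be a maximal field extension subgroup, with $n\ge6$. By the main theorem of \cite{Bur},
\begin{equation}\label{e:bur}
\fpr(x,G/H)<|x^G|^{-\theta}\quad\text{for all }x\in\mathcal P,\qquad\text{where }\theta=\tfrac12-\tfrac1n-\iota.
\end{equation}
Here $\iota=1/(n+2)$ for type $\Sp_{n/2}(q^2)$ in a symplectic group, $\iota=1/(n-2)$ for type ${\rm GU}_{n/2}(q)$ in an orthogonal group, and $\iota=0$ otherwise.

\begin{lem}\label{l:ext}
Let $H$ be a field extension subgroup in Proposition \ref{p:max}(i) or (iii). If $n\ge70$, then $\|H\|_3<2^{(38-n)/18}$. In addition, $\|H\|_{26}$ is less than $1$ if $n=8$, less than $1/2$ if $n\in\{6,10\}$, and less than $1/6$ if $n\ge12$.
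\end{lem}

\begin{proof}
By \cite[Proposition 2.2]{B07}, the sum of $|x^G|^{-1/3}$ over the conjugacy classes of elements of prime order is less than $1$. Every proper subgroup of $G$ has index greater than $2^{n-2}$ (see \cite[Table 5.2.A]{KL}), so $|x^G|>2^{n-2}$. If $c\theta\ge4/3$, then \eqref{e:bur} yields
\[
\|H\|_c<2^{-(n-2)(\theta-4/(3c))}.
\]
Now substitute $\iota=0$ for $n=6$, and $\iota\le1/(n-2)$ otherwise.
\end{proof}

\subsubsection{Balanced subgroups}
Here $H$ is a balanced subgroup, stabilising the $k$-space $U$. Let $\F$ be the field underlying $V$ and put $Q=|\F|$, so $Q=q^2$ in the unitary case and $Q=q$ in the orthogonal case. Write $I(W)$ for the isometry group of a non-degenerate subspace $W$. The order formulae give
\[
Q^{m^2/2}\le|{\rm GU}_m(q)|\le\tfrac32Q^{m^2/2},\qquad|O_m^\pm(q)|\le2Q^{m(m-1)/2}\quad(m\ge4),
\]
and $|O_n^+(q)|>\frac43Q^{n(n-1)/2}$. Therefore
\begin{equation}\label{e:ind}
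|G:H|=|I(V):I(U)\times I(U^\perp)|>\tfrac13Q^{k(n-k)}\ge\tfrac13Q^{n^2/4-4}.
\end{equation}
We also note that $\sum_{j\in\Z}Q^{-(j-m/2)^2}<2.13$ for every integer $m$.

The next proof is a crude version of the classical enumeration of submodules of a finite module over a principal ideal domain.

\begin{lem}\label{l:fpr}
If $x\in\mathcal P$ and $\nu=\nu(x)$, then
\[
\fpr(x,G/H)<24\cdot2^\nu\,Q^{4-\nu\max\{n-\nu,\,n/2\}/2}.
\]
\end{lem}

\begin{proof}
We bound the number of all $x$-invariant subspaces. Let $g_m(Q)$ be the number of subspaces of $\F_Q^m$. The number of $j$-dimensional subspaces is at most $\min\{\binom mj,3.47\}Q^{j(m-j)}$, so
\[
g_m(Q)\le\min\{2^m,8\}\,Q^{m^2/4}.
\]

Regard $V$ as an $\F[z]$-module via a lift of $x$. Let $M$ be a submodule, and let $\mu$ be an irreducible polynomial of degree $d$ whose kernel on $M$ has dimension $dm>0$. A submodule $N$ of $M$ is determined by $N'=\mu N\le\mu M$ and the subspace $N/N'$ of $\{v\in M:\mu v\in N'\}/N'$. The latter is an $m$-dimensional space over $\F[z]/(\mu)$. So $M$ has at most $g_m(Q^d)$ times as many submodules as $\mu M$.

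Put $e=n-\nu$. By iterating, we find that $V$ has at most $\prod_ig_{m_i}(Q^{d_i})$ submodules, where $\sum_i d_im_i=n$ and $m_i\le e$, and we may arrange that $m_1=e$. Then $\sum_{i\ge2}m_i\le\nu$ and $\sum_id_im_i^2\le e^2+e\nu$. If $\nu<e$, then $d_1=1$ and $\sum_id_im_i^2\le e^2+\nu^2$. Hence there are at most
$8\cdot2^\nu Q^{(e^2+\nu\min\{e,\nu\})/4}$
submodules. Now divide by the bound in \eqref{e:ind}.
\end{proof}

\begin{lem}\label{l:count}
Let $N_\nu$ be the number of $x\in H$ with $\nu(x)=\nu$. Then $N_\nu<137\,Q^{4+\nu(2n-\nu)/4}$ if $\nu<n/2$, and $N_\nu<137\,Q^{5+\nu+\nu(2n-\nu)/4}$ in general.
\end{lem}

\begin{proof}
Let $W\in\{U,U^\perp\}$ have dimension $m$, and let $\mu\ne z$ be an irreducible polynomial of degree $d$. We claim that, for $0\le j\le m$, at most $8Q^{(m^2-j^2)/2}$ elements $y\in I(W)$ satisfy $\dim\ker\mu(y)\ge dj$.

Let $M=(\F[z]/(\mu))^j$, with generators $v_1,\dots,v_j$. We count the pairs $(y,\xi)$ in which $y\in I(W)$ and $\xi:M\to W$ is an injective linear map intertwining $z$ and $y$. Each relevant $y$ occurs in at least $|{\rm GL}_j(Q^d)|>Q^{dj^2}/4$ pairs. By Witt's lemma, the maps $\xi$ that pull back the form on $W$ to a given form on $M$ make up one $I(W)$-orbit. For each $\xi$, the possible $y$ lie in one coset of its stabiliser. So each form on $M$ accounts for at most $|I(W)|$ pairs.

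The forms that occur are $z$-invariant. They are therefore determined by the values $(z^av_i,v_l)$ with $0\le a<d$ and $i\le l$, where $\kappa(v_i)$ replaces $(v_i,v_i)$ in the orthogonal case. In the unitary case $(v_i,v_i)\in\F_q$. So there are at most $Q^{dj(j+1)/2}$ forms in the orthogonal case, and at most $Q^{dj(j+1)/2-j/2}$ in the unitary case. The number of elements $y$ is thus at most $8Q^{(m(m-1)-j(j-1))/2}$ or $6Q^{(m^2-j^2)/2}$, respectively. This proves the claim.

Put $e=n-\nu$. If $\nu(x)=\nu$, then a lift $y\in I(U)\times I(U^\perp)$ of $x$ has $\dim\ker\mu(y)=de$ for some such $\mu$. For a fixed $\mu$, the number of these $y$ is at most
\[
64\sum_{j_1+j_2=e}Q^{(k^2+(n-k)^2-j_1^2-j_2^2)/2}<137\,Q^{4+(n^2-e^2)/4}.
\]
Since $d\le n/e\le\nu+1$, there are at most $Q^{\nu+1}$ monic choices for $\mu$. If $\nu<n/2$, then the largest eigenspace is defined over $\F$ and is not totally isotropic. Its eigenvalue is then a scalar in $I(V)$, so we can choose the lift with $\mu=z-1$.
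\end{proof}

\begin{prop}\label{p:bal}
If $n\ge70$, then $\|H\|_3<2^{-8}$. If $G=\PO_n^+(q)$ with $4\mid n$ and $12\le n\le68$, then $\|H\|_{26}<2/3$.
\end{prop}

\begin{proof}
Note that $\nu(x)\ge2$ for all $x\in\mathcal P$ in the orthogonal case, since $G$ contains no reflections.

First let $n\ge70$, and let $T_\nu$ be the contribution of the elements with $\nu(x)=\nu$ to the last sum in \eqref{e:norm}, with $c=3$. Since $137\cdot24^2<2^{17}$, Lemmas \ref{l:fpr} and \ref{l:count} give
\[
T_\nu<\begin{cases}2^{17+2\nu}Q^{12-\nu(2n-3\nu)/4}&\text{if }\nu<n/2,\\
2^{17+2\nu}Q^{13+\nu-\nu^2/4}&\text{if }\nu\ge n/2.\end{cases}
\]
If $T_1\ne0$, then $Q\ge4$ and $T_1<2^{-25}$. The function $29+2\nu-\nu(2n-3\nu)/4$ is convex, and is at most $36-n$ at both $\nu=2$ and $\nu=n/2$. Also $30+3\nu-\nu^2/4\le36-n$ for $\nu\ge n/2$. So $T_\nu<2^{36-n}$ for all $\nu\ge2$, and $\|H\|_3^3<2^{-25}+n2^{36-n}<2^{-24}$.

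For the second statement, it suffices to show that $\|H\|_{26}^{26}<2^{-16}$. For $\nu\ge2$, the bound in Lemma \ref{l:fpr} is largest at $\nu=2$, where it equals $96q^{6-n}$. Also $|H|\le4q^{n^2/4-n/2+4}$. By \eqref{e:norm},
\[
\|H\|_{26}^{26}<2^{167}q^{n^2/4-51n/2+154}.
\]
The exponent of $q$ is $-116$ if $n=12$, and at most $-190$ if $16\le n\le68$. This suffices unless $(n,q)=(12,2)$.

In that case $\nu(x)\ne3$, because $x-1$ has even rank for $x\in\Omega_{12}^+(2)$. Lemma \ref{l:fpr} gives $\fpr(x,G/H)<3/32$ if $\nu(x)\ge4$. For $\nu(x)=2$ we use the bound $\fpr(x,G/H)\le\frac3{16}+\frac1{32}+\frac18=\frac{11}{32}$ from \cite[Proposition 3.16]{GK}, as in the proof of \cite[Lemma 6.16]{BH}. Lemma \ref{l:count} now gives
\[
\|H\|_{26}^{26}<137\cdot2^{15}(11/32)^{25}+2^{36}(3/32)^{25}<2^{-16}.\qedhere
\]
\end{proof}

\subsection{Uniform domination number}

We first prove Theorem \ref{t:3}, treating the two families in $\B$ separately. The linear algebra here is close to known base size calculations; see \cite{BGS} for algebraic groups and \cite{MRD} for finite groups. In particular, the symplectic actions are treated in \cite[Proposition 2.12]{MRD}. The main new point is that the field extension overgroups in Proposition \ref{p:max}(v) can be avoided at no extra cost.

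\subsubsection{Odd-dimensional orthogonal groups}

\begin{prop}\label{p:odd}
Theorem \ref{t:3} holds for $G=\Omega_{2r+1}(q)$.
\end{prop}

\begin{proof}
Every element of $G$ fixes a non-zero vector. Given $2r-1$ elements, choose such a vector for each, and let $D$ be a $2$-space orthogonal to all of these vectors. If $D$ is degenerate, then a non-trivial Siegel transformation in $G$ fixes $D^\perp$ pointwise. If $D$ is non-degenerate, then $\kappa$ takes every non-zero value on $D$. So for a suitable $w\in D$, the negative of the reflection in $w$ lies in $G$, and it acts as $-1$ on $D^\perp$. In either case we have a non-identity element that generates a reducible subgroup with each of the given elements. Hence $\gamma_t(G)\ge2r$.

Now let $r\ge5$, and let $H$ be the stabiliser of the $1$-space $\langle v\rangle$ in Proposition \ref{p:max}(iv). Choose a non-zero singular vector $u\in v^\perp$ and a basis $w_1,\dots,w_{2r-1}$ of $\langle u,v\rangle^\perp$ consisting of singular vectors. The vectors $v,v+w_1,\dots,v+w_{2r-1}$ have the same norm, form a basis of $u^\perp$, and are not orthogonal to $v$. So an element $x\in G$ that stabilises each of their spans acts as $\pm1$ on $u^\perp$. As $u$ is singular and $q$ is odd, only the identity of $O(V)$ fixes $u^\perp$ pointwise. Hence $x=\pm1$, and so $x=1$. Thus $b(G,G/H)\le2r$, and Lemma \ref{l:base} applies.
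\end{proof}

\subsubsection{Symplectic groups in even characteristic}
Let $G=\Sp_n(q)\in\B$, with $n=2r$, and let $\kappa$ be a quadratic form that polarises to $(\,,)$. All such forms are given by
\[
\kappa_v(w)=\kappa(w)+(w,v)^2\qquad(v\in V).
\]
An element of $O(\kappa)$ preserves $\kappa_v$ if and only if it fixes $v$. The Arf invariants of $\kappa$ and $\kappa_v$ differ by $\kappa(v)$, so the two forms have the same type if $v$ is singular.

\begin{lem}\label{l:F}
Let $r\ge5$. For $x\in\mathcal P$, let $F(x)$ be the sum of $\fpr(x,G/H)$ over the field extension subgroups $H$ in Proposition \ref{p:max}(v). Then $F(x)\le q^{-(n+3)/2}$. If $\nu(x)\le2$, then $F(x)\le1/(q^{n-2}-1)$.
\end{lem}

\begin{proof}
The bound for $\nu(x)\le2$ is established in the proof of \cite[Proposition 6.12]{BH}, and it implies the first bound. If $\nu(x)\ge3$, then $|x^G|>\frac13q^{3n-9}$ (see the proof of \cite[Lemma 6.11]{BH}). By \eqref{e:bur},
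\[
F(x)<\sqrt3\,\omega(r)\,q^{-(n+3)/2-\Delta},
\]
where $\Delta=1.9$ if $n=10$, and $\Delta=n-12+\frac9n+\frac{15}{n+2}$ if $n\ge12$. In every case $2^\Delta\ge\sqrt3\,\omega(r)$.
\end{proof}

\begin{prop}\label{p:sp}
Theorem \ref{t:3} holds for $G=\Sp_{2r}(q)$.
\end{prop}

\begin{proof}
Every element of $G$ preserves a quadratic form that polarises to $(\,,)$, by \cite{Dye}. Given $n-1$ elements, write such forms as $\kappa,\kappa_{v_1},\dots,\kappa_{v_{n-2}}$, and let $D$ be a $2$-space orthogonal to all the $v_i$. If $D$ contains a non-singular vector, let $x\in O(\kappa)$ be the reflection in it. Otherwise $D$ is totally singular, and we let $x$ be a non-trivial Siegel transformation fixing $D^\perp$ pointwise. Then $x$ preserves all the forms, so it generates $G$ with none of the given elements. Hence $\gamma_t(G)\ge n$.

Now let $r\ge5$, and let $\kappa$ have minus type. Choose a non-zero singular vector $u$ and a basis $v_1,\dots,v_{n-1}$ of $u^\perp$ consisting of singular vectors. Put $v_n=0$ and $O_i=O(\kappa_{v_i})$, so that each $O_i$ is isomorphic to $O_n^-(q)$. A non-identity element of $\bigcap_iO_i$ would be a transvection with centre $\langle u\rangle$ that preserves $\kappa$, which is impossible as $u$ is singular. So $\bigcap_iO_i=1$.

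For $1\le t\le n$, let $J$ be an intersection of $n-t$ of the $O_i$, with $J=G$ if $t=n$. We claim that
\begin{equation}\label{e:J}
|J|<5q^{t(t+1)/2},\qquad\text{and}\quad|J|\le2(q+1)\ \text{ if }t=1.
\end{equation}
This is clear for $t=n$. Otherwise, as the $v_i$ are affinely independent, $J$ is the pointwise stabiliser in some $O_i$ of a subspace of codimension $t+1$. So the spaces $[V,x]$ with $x\in J$ all lie in one $(t+1)$-space. An element $x\in O_i$ is determined by $[V,x]$ and its Wall form, a bilinear form $\chi$ on $[V,x]$ with $\chi(w,w)=\kappa_{v_i}(w)$ (see \cite[Chapter 11]{Tay}). By the $q$-binomial theorem,
\[
|J|\le\sum_{j=0}^{t+1}\binom{t+1}{j}_{\!q}q^{j(j-1)/2}=\prod_{j=0}^t(1+q^j),
\]
and the claim follows.

Let $s$ be as in Proposition \ref{p:max}(v). For each $i$, fix a conjugate of $s$ in $O_i$, and conjugate it by an independent uniformly random element of $O_i$ to obtain $s_i$. By \cite[Table 1]{LPS}, we have the factorisation $G=O_iH$ for each subgroup $H=\Sp_{n/k}(q^k).k$. So each field extension overgroup of $s_i$ is uniformly distributed in its $G$-class. Consequently, if $x\in\mathcal P$ lies outside exactly $t$ of the $O_i$, then $x$ generates $G$ with none of the $s_i$ with probability at most $F(x)^t$.

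Here $t\ge1$, and $\nu(x)\le2$ if $t=1$. By Lemma \ref{l:F} and \eqref{e:J}, the probability that $\{s_1,\dots,s_n\}$ is not a total dominating set is at most
\[
\frac{2n(q+1)}{q^{n-2}-1}+5\sum_{t=2}^n\binom ntq^{-t(n+2-t)/2}
\le\frac{6n}{2^{n-2}-1}+5\left(\binom n2+1\right)2^{-n}+5\cdot2^{(3-n)/2}.
\]
For the inequality, note that $t(n+2-t)/2$ equals $n$ for $t\in\{2,n\}$ and is at least $3(n-1)/2$ otherwise. The right side decreases with $n$, and it is less than $0.91$ at $n=10$. Hence $\gamma_u(G)\le n$.
\end{proof}

\subsubsection{General case}

\begin{proof}[Proof of Theorem \ref{t:4}]
First assume that $n$ is odd, so $G=\LL_n^\pm(q)$. By \cite[Theorem 6(ii)]{BH2}, we have $\gamma_u(G)=2$ unless $G$ is $\LL_3(2)\cong\LL_2(7)$, $\LL_3(4)$, $\UU_3(3)$ or $\UU_3(5)$. The first of these is covered below. The other three have order less than $3^{11}$, and by \cite[Theorem 1.1]{BGK} each has an element $s$ with $P(x,s)\le1/3$ for all $x\ne1$. So $\gamma_u(G)\le11$ for these groups. From now on, $n$ is even.

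Suppose that $n\ge70$. Then one of parts (i)--(iii) of Proposition \ref{p:max} applies. By Lemma \ref{l:ext} and Proposition \ref{p:bal},
\[
\sum_{H\in\M(G,s)}\|H\|_3<2^{-8}+\max\{2,\omega(n)\}\,2^{(38-n)/18}<1,
\]
where we use $\omega(n)\le3$ for $n<210$ and $\omega(n)\le\log_2n$ in general. So $\gamma_u(G)\le3$ by Lemma \ref{l:prob}.

Now suppose that $n<70$. In cases (i) and (iii) of Proposition \ref{p:max}, the same two results give $\sum_{H\in\M(G,s)}\|H\|_{26}<1$, so $\gamma_u(G)\le26$. The other groups are covered by \cite{BH}, as follows.
\begin{itemize}
\item[(a)] By \cite[Theorem 6.3]{BH}, we have $\gamma_u(G)\le15$ for $\LL_2(q)$, for $\UU_n(q)$ with $n\ge8$, for $\PSp_6(q)$ with $q$ odd, and for $\PO_n^+(q)$ with $n\ge10$ and $4\nmid n$.
\item[(b)] If $G=\PO_8^+(q)$ with $q\ge4$, then \cite[Lemma 6.16]{BH} provides $s$ with $P(x,s)<3/q^2$ for all $x\in\mathcal P$. Since $|G|<q^{28}$, Lemma \ref{l:prob} applies with $c=26$.
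\item[(c)] This leaves $\LL_4^\pm(q)$, $\UU_6(q)$, $\PSp_4(q)$ with $q$ odd, $\PO_8^-(q)$, $\PO_{10}^-(q)$, $\Omega_8^+(2)$ and $\PO_8^+(3)$. Those listed in \cite[Proposition 6.14]{BH} satisfy $\gamma_u(G)\le26$. Each of the rest has an element lying in a unique maximal subgroup, and the last paragraph of the proof of \cite[Proposition 6.17]{BH} gives $\gamma_u(G)\le n+11\le21$.\qedhere
\end{itemize}
\end{proof}

This also completes the proof of Theorem \ref{t:1}.

\end{document}
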